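\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\si{\sigma}
\def\vp{\varphi}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cH{\mathcal H}

\newcommand{\rphis}[5]{\,_{#1}\vp_{#2} \left( \genfrac{.}{.}{0pt}{}{#3}{#4}
\ ;#5 \right)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[$q$-Hankel transform of Wall polynomials]{A short proof of the
$q$-analogue of Erd\'elyi's formula for the product of two Wall polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formula of De Commer and Koelink for the $q$-Hankel transform of a
$q$-exponential times two Wall polynomials is deduced from the $q$-binomial
theorem. Up to explicit factors, the transform reverses the order of a basis of
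$q$-shifted factorials. Once the product of the Wall polynomials is written in
this basis, the formula follows by interchanging two pairs of summation indices.
All degrees and all admissible complex parameters are treated at once.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The Hankel transform takes a Gaussian times two Laguerre polynomials to a
function of the same kind, provided that the two Laguerre parameters add up to
the order of the transform. Explicitly,
\begin{equation}\label{eq:Erdelyi}
\begin{split}
&\int_{0}^{\infty} x^{\nu+1} e^{-x^2} L_{n}^{(\si)}(x^2)\,L_{m}^{(\nu-\si)}(x^2)\,
J_{\nu}(2xz)\, dx \\
&\qquad\qquad = \frac{(-1)^{n+m}}{2}\, z^{\nu} e^{-z^2}
L_{n}^{(\nu-\si+m-n)}(z^2)\, L_m^{(\si+n-m)}(z^2)
\end{split}
\end{equation}
for $\Re\nu>-1$, $\si\in\C$, $z>0$ and $n,m\in\N=\{0,1,2,\ldots\}$. This identity
goes back to Erd\'elyi \cite{Erde}; see also K\"olbig and Scherb \cite{KolbS}.
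De Commer and Koelink \cite[Thm.~5.1]{DeCoK} found a $q$-analogue of
\eqref{eq:Erdelyi} involving Wall polynomials and the ${}_1\vp_1$ $q$-Bessel
function, which is Theorem~\ref{thm:qErdelyi} below. They obtain it for discrete
values of $\nu$, $\si$, $z$ from a projective corepresentation attached to the
quantum groupoid linking the quantum $SU(2)$ and $E(2)$ groups, and they then
continue analytically in these three variables.

We give a direct proof, which rests on the choice of a basis. With $Q=q^2$, put
\[
[x]_k=(1-x)(1-xQ^{-1})\cdots(1-xQ^{1-k}),\qquad [x]_0=1.
\]
Multiplying the $q$-exponential $(Qx;Q)_\infty$ by $[x]_k$ only dilates its
argument. Consequently, on polynomials of degree at most $N$ times this
$q$-exponential, the $q$-Hankel transform sends $[\,\cdot\,]_k$ to a multiple of
$[\,\cdot\,]_{N-k}$ in a rescaled variable. The product of two Wall polynomials
has an explicit expansion in this basis, and for $N=n+m$ the reversal
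$k\mapsto N-k$ amounts to renaming the summation indices.

Two other approaches to the result are known to us. Groenevelt \cite{Groe-JMP},
\cite[\S 3]{Groe-RJ} identifies the $q$-Bessel functions with $6j$-symbols for
infinite dimensional representations of the quantum $SU(2)$ group. The Wall
polynomials are the Clebsch--Gordan coefficients, and the formula appears for
discrete parameters as a recoupling identity. Closest to the present note is the
verification outlined in \cite[Rem.~5.2(ii)]{DeCoK}, which has three stages: the
case $n=m=0$; the case $m=0$, by comparing power series with the help of the
$q$-Chu--Vandermonde sum; and an induction on $m$ using the three-term recurrence
in both degrees. We take over the first stage from there. We also use the
$q$-Chu--Vandermonde sum once, but in the basis $[x]_k$ this single application
settles all $n$ and $m$, so that no third stage is needed. The proof involves no
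induction, recurrence relation, orthogonality relation or continuation in the
parameters, and it produces the right hand side without knowing it in advance.

The note is organized as follows. Section~\ref{sec:prelim} contains the
definitions and the three cases of the $q$-binomial theorem that we use; these
are the only results assumed. In Section~\ref{sec:basis} we express the transform
and the product of two Wall polynomials in the basis $[x]_k$. The theorem is
stated and proved in Section~\ref{sec:qErdelyi}.


\section{Preliminaries: $q$-special functions}\label{sec:prelim}

Throughout, $0<q<1$ and $Q=q^2$. All series are in base $Q$.

\subsection{The $q$-binomial theorem}
Our conventions are those of Gasper and Rahman \cite{GaspR}, with the
abbreviations
\[
(a)_k=(a;Q)_k=\prod_{i=0}^{k-1}(1-aQ^i)\quad (k\in\N\cup\{\infty\}),\qquad
\qbin{n}{k}=\frac{(Q)_n}{(Q)_k(Q)_{n-k}}\quad (0\le k\le n).
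\]
We need Euler's two series \cite[(II.1), (II.2)]{GaspR},
\begin{equation}\label{eq:Euler}
\sum_{k=0}^\infty\frac{t^k}{(Q)_k}=\frac{1}{(t)_\infty}\quad(|t|<1),\qquad
\sum_{k=0}^\infty\frac{Q^{\binom k2}(-t)^k}{(Q)_k}=(t)_\infty\quad(t\in\C),
\end{equation}
and the terminating $q$-binomial theorem \cite[(II.4)]{GaspR},
\begin{equation}\label{eq:qbinomial}
\sum_{k=0}^n\qbin{n}{k}Q^{\binom k2}(-t)^k=(t)_n .
\end{equation}

\subsection{Wall polynomials}
In the normalization of \cite[Thm.~5.1]{DeCoK} the Wall polynomials are
\begin{equation}\label{eq:defWall}
\begin{split}
\tilde p_n(x;a;Q)&=(aQ)_n\rphis{2}{1}{Q^{-n},0}{aQ}{Q,Qx}\\
&=\sum_{k=0}^n\qbin{n}{k}Q^{\binom k2}(-xQ^{1-n})^k\,(aQ^{k+1})_{n-k}.
\end{split}
\end{equation}
The last expression is a polynomial in $a$ too, and it defines $\tilde p_n$ for
every $a\in\C$.

\subsection{${}_1\vp_1$ $q$-Bessel functions}
Let $\Re\nu>-1$, and let $z\neq0$ with $|\arg z|<\pi$. With the principal branch
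of $z^\nu$, the $q$-Bessel function studied by Koornwinder and Swarttouw
\cite{KoorS} is
\begin{equation}\label{eq:defBessel}
\begin{split}
J_\nu(z;Q)&=z^\nu\frac{(Q^{\nu+1})_\infty}{(Q)_\infty}
\rphis{1}{1}{0}{Q^{\nu+1}}{Q,Qz^2}\\
&=\frac{z^\nu}{(Q)_\infty}\sum_{j=0}^\infty
\frac{Q^{\binom j2}(-Qz^2)^j}{(Q)_j}\,(Q^{\nu+1+j})_\infty .
\end{split}
\end{equation}
For a polynomial $f(x)$ we put
\begin{equation}\label{eq:defH}
(\cH f)(z)=\sum_{p=0}^\infty q^{p(\nu+2)}\,(Q^{p+1})_\infty\, f(Q^p)\,
J_\nu(zq^p;Q).
\end{equation}
This is the $q$-Hankel transform of $t^\nu(Qt^2)_\infty f(t^2)$ in the sense of
\cite[\S 3]{KoorS}. The absolute convergence of the sum is shown in the proof of
Lemma~\ref{lem:reversal}.


\section{A basis of $q$-shifted factorials}\label{sec:basis}

The polynomials $[x]_k=(xQ^{1-k})_k$, $k\in\N$, form a basis of $\C[x]$, and
\begin{equation}\label{eq:dilation}
[x]_k\,(Qx)_\infty=(Q^{1-k}x)_\infty .
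\end{equation}

\subsection{The transform as a reversal}

\begin{lemma}\label{lem:reversal}
Let $k,N\in\N$ with $k\le N$, and put $y=z^2Q^N$. Then
\[
(\cH[x]_k)(z)=z^\nu\,(Qy)_\infty\;Q^{k(\nu+1)}\,[y]_{N-k}.
\]
\end{lemma}

\begin{proof}
We begin with the constant polynomial, following \cite[Rem.~5.2(ii)]{DeCoK}.
Insert \eqref{eq:defBessel} in \eqref{eq:defH} and apply the two sums
\eqref{eq:Euler} in turn:
\[
(\cH 1)(z)=z^\nu\sum_{j=0}^\infty\frac{Q^{\binom j2}(-Qz^2)^j}{(Q)_j}\,
(Q^{\nu+1+j})_\infty\sum_{p=0}^\infty\frac{Q^{p(\nu+1+j)}}{(Q)_p}
=z^\nu(Qz^2)_\infty .
\]
The double series converges absolutely, because
$|(Q^{\nu+1+j})_\infty|\le(-1)_\infty$ and
$|Q^{\nu+1+j}|\le Q^{\Re\nu+1}<1$.

Now take $f=[x]_k$. By \eqref{eq:dilation} we have
$(Q^{p+1})_\infty[Q^p]_k=(Q^{p-k+1})_\infty$, which vanishes for $p<k$. Replacing
$p$ by $p+k$ in \eqref{eq:defH} therefore gives
\[
(\cH[x]_k)(z)=q^{k(\nu+2)}(\cH1)(zq^k)=z^\nu Q^{k(\nu+1)}(Q^{k+1}z^2)_\infty ,
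\]
and $(Q^{k+1}z^2)_\infty=[y]_{N-k}\,(Qy)_\infty$ by \eqref{eq:dilation} again.
\end{proof}

\subsection{The product of two Wall polynomials}

Fix $n,m\in\N$, and define a finite set $S$ and a weight $M$ on $S$ by
\begin{equation}\label{eq:SM}
\begin{gathered}
S=\{(u,v,i,j,l)\in\N^5\mid u+i+l=n,\ v+j+l=m\},\\
M=M(u,v,i,j,l)=\frac{Q^{uv+ij}\,(Q)_n(Q)_m}{(Q)_u(Q)_v(Q)_i(Q)_j(Q)_l}.
\end{gathered}
\end{equation}
Both $S$ and $M$ are invariant under the interchange $(u,v)\leftrightarrow(i,j)$.

\begin{lemma}\label{lem:product}
For all $a,b,x\in\C$,
\[
\tilde p_n(x;a;Q)\,\tilde p_m(x;b;Q)
=\sum_S M\,(-qa)^u(-qb)^v\,q^{(u-v)^2}\,[x]_{i+j+l}.
\]
\end{lemma}

\begin{proof}
We combine the two classical expansions
\begin{align}
\frac{\tilde p_n(x;a;Q)}{(Q)_n}
&=\sum_{u+r=n}\frac{(-qa)^u q^{u^2}}{(Q)_u}\,\frac{[x]_r}{(Q)_r},
\label{eq:Newton}\\
\frac{[x]_r}{(Q)_r}\,\frac{[x]_s}{(Q)_s}
&=\sum_{\substack{i+l=r\\ j+l=s}}\frac{Q^{ij}\,[x]_{i+j+l}}{(Q)_i(Q)_j(Q)_l},
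\label{eq:Vandermonde}
\end{align}
in which all indices lie in $\N$. Multiply \eqref{eq:Newton} by the same formula
for $(m,b,v,s)$ in place of $(n,a,u,r)$, apply \eqref{eq:Vandermonde}, and write
$q^{u^2+v^2}=q^{(u-v)^2}Q^{uv}$. This gives the lemma.

Formula \eqref{eq:Newton} is the ${}_2\vp_0$-expression for the Wall polynomials
\cite[\S 3.20]{KoekS}, and \eqref{eq:Vandermonde} is a form of the
$q$-Chu--Vandermonde sum. For completeness we derive both from
\eqref{eq:qbinomial}. Expand $(aQ^{k+1})_{n-k}$ in \eqref{eq:defWall} by
\eqref{eq:qbinomial}, and use
$\qbin{n}{k}\qbin{n-k}{u}=\qbin{n}{u}\qbin{n-u}{k}$, to get
\[
\tilde p_n(x;a;Q)=\sum_{u=0}^n\qbin{n}{u}(-qa)^uq^{u^2}
\sum_{k=0}^{n-u}\qbin{n-u}{k}Q^{\binom k2}(-xQ^{1-n+u})^k .
\]
The inner sum is $[x]_{n-u}$ by \eqref{eq:qbinomial}, which proves
\eqref{eq:Newton}. Next, for an integer $p\ge r+s$, the coefficients of $t^s$ in
$(t)_p=(t)_r\,(tQ^r)_{p-r}$ give
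\[
\qbin{p}{s}=\sum_{\substack{i+l=r\\ j+l=s}}Q^{ij}\qbin{r}{l}\qbin{p-r}{j}.
\]
Multiply by $\qbin{p}{r}$. Since $[Q^p]_k=(Q)_p/(Q)_{p-k}$ for $k\le p$, the
result is \eqref{eq:Vandermonde} at $x=Q^p$. The two sides of
\eqref{eq:Vandermonde} are thus polynomials in $x$ that agree at infinitely many
points, so they are equal.
\end{proof}


\section{The $q$-analogue of Erd\'elyi's formula}\label{sec:qErdelyi}

We now combine the two lemmas. The theorem is stated in base $q^2$, with the same
hypotheses as in \cite[Thm.~5.1]{DeCoK}.

\begin{thm}[De Commer and Koelink]\label{thm:qErdelyi}
Let $n,m\in\N$, $\si\in\C$, $\Re\nu>-1$, and let $z\in\C\setminus\{0\}$ with
$|\arg z|<\pi$. With $\tilde p_n$ and $J_\nu$ given by \eqref{eq:defWall} and
\eqref{eq:defBessel},
\begin{equation*}
\begin{split}
&\sum_{p=0}^\infty q^{2p} q^{p\nu} (q^{2+2p};q^2)_\infty \;
\tilde{p}_n(q^{2p};q^{2\si};q^2)\; \tilde{p}_m(q^{2p};q^{2(\nu-\si)};q^2)\;
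J_{\nu}(zq^{p};q^2) \\
&\quad = (-q)^{n+m} z^{\nu} q^{(m-n)^2} q^{2n\si+2m(\nu-\si)}
(z^2q^{2(1+n+m)};q^2)_\infty \\
&\qquad \times \tilde{p}_n(z^2q^{2(n+m)};q^{2(\nu-\si+m-n)};q^2)\;
\tilde{p}_m(z^2q^{2(n+m)};q^{2(\si+n-m)};q^2).
\end{split}
\end{equation*}
\end{thm}

\begin{remark}\label{rmk:qErdelyi}
(i) The Wall parameters $a=Q^\si$ and $b=Q^{\nu-\si}$ are tied to the order of
the transform by $Q^{\nu+1}=(-qa)(-qb)$. Through this factorization the factor
$Q^{k(\nu+1)}$ of Lemma~\ref{lem:reversal} is absorbed into the powers of $-qa$
and $-qb$ in Lemma~\ref{lem:product}. The condition $\Re\nu>-1$ serves only for
convergence in Lemma~\ref{lem:reversal}.
\par\noindent
(ii) For $n=m=1$ the argument can be followed by hand. Lemma~\ref{lem:product}
reads
\[
(1-x-Qa)(1-x-Qb)=Q\,[x]_2+(1-Q-Qa-Qb)\,[x]_1+Q^2ab\,[x]_0 .
\]
Replacing $[x]_k$ by $(Qab)^k[y]_{2-k}$ exchanges the two outer terms, and gives
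$Qab$ times the same polynomial in $y$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:qErdelyi}]
Put $a=Q^\si$, $b=Q^{\nu-\si}$, $N=n+m$ and $y=z^2Q^N$. The left hand side is
$(\cH f)(z)$ for $f(x)=\tilde p_n(x;a;Q)\,\tilde p_m(x;b;Q)$. Expand $f$ by
Lemma~\ref{lem:product} and apply Lemma~\ref{lem:reversal} to each term, with
$k=i+j+l$ and $Q^{\nu+1}=(-qa)(-qb)$. On $S$ we have
\[
u+k=n+j,\qquad v+k=m+i,\qquad v-u=m-n+i-j,\qquad N-k=u+v+l .
\]
Hence
\begin{align*}
(\cH f)(z)
&=z^\nu(Qy)_\infty\sum_S M\,(-qa)^{n+j}(-qb)^{m+i}\,q^{(m-n+i-j)^2}\,[y]_{u+v+l}\\
&=z^\nu(Qy)_\infty\,(-qa)^n(-qb)^m\,q^{(m-n)^2}\\
&\qquad\times\sum_S M\,(-qbQ^{m-n})^i\,(-qaQ^{n-m})^j\,q^{(i-j)^2}\,[y]_{u+v+l}.
\end{align*}
Interchange $(u,v)$ and $(i,j)$, which preserves $S$ and $M$. By
Lemma~\ref{lem:product} the last sum is then
$\tilde p_n(y;bQ^{m-n};Q)\,\tilde p_m(y;aQ^{n-m};Q)$, and we have arrived at the
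right hand side of the theorem.
\end{proof}


\end{document}
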